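\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\hm}{\widehat{-1}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\zab}{\mathbb{Z}\langle \av,\bv\rangle}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Pyr}{\mathrm{Pyr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\row}[2]{\begin{pmatrix}#1&#2\end{pmatrix}}

\begin{document}

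\title{The Tchebyshev Transforms via Two-by-Two Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and Readdy proved that on Eulerian posets Hetyei's Tchebyshev
transform is computed by the omega map of oriented matroids. We give a
short and self-contained proof. Each of the two maps is a product of
$2\times2$ matrices. The matrices they assign to $\av+\bv$ are equal, and
those they assign to $\av-\bv$ have equal squares.

\vspace{2mm}

The matrices for the Tchebyshev transform also describe what happens to a
quasisymmetric function when every variable is written twice. This gives
brief proofs of their theorems on Cartesian products, on the Hopf algebra
endomorphism $U$, and on the spectrum of~$U$.
\end{abstract}

\section{Introduction}

Hetyei's Tchebyshev transform~\cite{Hetyei} builds a new graded poset
$T(P)$ out of the intervals of a graded poset $P$. Ehrenborg and
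Readdy~\cite{ER} determined its effect on flag vectors. They found a linear
operator $T$ on $\ab$-polynomials such that the $\ab$-index satisfies
$\Psi(T(P))=T(\Psi(P)\cdot\av)$, and they studied a companion operator $U$,
the transform of the second kind.

The omega map $\omega$ has a different origin. Billera, Ehrenborg and
Readdy~\cite{BER} used it to compute the $\cd$-index of an oriented matroid
from its lattice of flats. The central theorem of~\cite{ER}, Theorem~6.2
there, ties the two constructions together: every $\cd$-polynomial $v$
satisfies
\begin{equation}
   T(v\cdot\av)=\omega(\av\cdot v^{*})^{*}.
\label{equation_main}
\end{equation}
It implies that the transform preserves nonnegativity of the $\cd$-index.

We know of two earlier proofs of~(\ref{equation_main}), both in~\cite{ER}.
The first rests on two outside results, namely an expansion of $\omega$ in
terms of M\"obius functions~\cite[Proposition~5.5]{BER} and the theorem that
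$\cd$-indexes of Eulerian posets span all $\cd$-polynomials. (Hoster, Stump
and Vecchi~\cite{HSV} have since proved a one-parameter extension of this
expansion by induction on rank.) The second proof derives two systems of six
recursions each, and ends with an induction that is not written out.

In this paper we replace these arguments with a comparison of matrices.
In Sections~\ref{section_matrices} and~\ref{section_omega} we read off $T$
and $\omega$ from two homomorphisms $\Phi$ and $\Omega$ with values in
$2\times2$ matrices. For $\cv=\av+\bv$ and $\ev=\av-\bv$ they are given by
\begin{equation}
 \Phi(\cv)=\Omega(\cv)=\mat{\cv}{2\av}{2\bv}{\cv},\qquad
 \Phi(\ev)=\mat{\ev}{0}{0}{\ev},\qquad
 \Omega(\ev)=\mat{\ev}{0}{0}{-\ev}.
\label{equation_compare}
\end{equation}
A $\cd$-polynomial is a polynomial in $\cv$ and $\ev^{2}$, so it does not
detect the sign. This proves~(\ref{equation_main}) with no M\"obius
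function, spanning theorem or recursion.

The same map $\Phi$ yields the other principal results of~\cite{ER} on the
operators $T$ and $U$. For the quasisymmetric function $F(P)$ we show
that the flag vector of $T(P)$ is encoded by
$$ F(P)(t_1,t_1,t_2,t_2,\ldots,t_m,t_m,s), $$
and that $U$ is the same substitution without the variable $s$. Since a
substitution respects products, the theorems on Cartesian products and on
the Hopf algebra $\QSym$ follow at once. In~\cite{ER} they are approached
through edge labelings, and again through characters and chain maps. See
Sections~\ref{section_doubling} and~\ref{section_multichains}. The spectrum
of $U$ is derived in Section~\ref{section_spectrum}.

All of the theorems below are due to Ehrenborg and Readdy, and we cite them
by their numbers in the arXiv version of~\cite{ER}. Our contribution is the
method of proof. Its antecedents are noted where they occur.

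\section{Background definitions}

Posets are finite and graded of rank at least $1$, with minimum $\hz$,
maximum $\ho$ and rank function $\rho$. We write
$\rho(x,y)=\rho(y)-\rho(x)$. In the noncommutative ring $\zab$ set
$$ \cv=\av+\bv,\qquad \dv=\av\bv+\bv\av,\qquad \ev=\av-\bv, $$
so that $2\dv=\cv^{2}-\ev^{2}$. The {\em $\ab$-index} of $P$ is
$$ \Psi(P)=\sum_{\hz=x_0<x_1<\cdots<x_k=\ho}
   \ev^{\rho(x_0,x_1)-1}\cdot\bv\cdot\ev^{\rho(x_1,x_2)-1}\cdot\bv
   \cdots\bv\cdot\ev^{\rho(x_{k-1},x_k)-1}. $$
It carries the same information as the flag $f$-vector. The poset $P$ is
{\em Eulerian} if $\sum_{x\le y\le z}(-1)^{\rho(y)}=0$ whenever $x<z$. In
that case $\Psi(P)$ is a polynomial in $\cv$ and $\dv$ with integer
coefficients~\cite{BK}, called the {\em $\cd$-index}.

\begin{definition}
The Tchebyshev transform $T(P)$ consists of the pairs $[x,y]$ with $x<y$ in
$P\cup\{\hm\}$, where $\hm$ is a new minimum, together with a maximum
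element $\ho$. The pairs are ordered by
$$ [x,y]\le[z,w] \quad\Longleftrightarrow\quad
   y\le z, \ \mbox{ or } \ x=z \mbox{ and } y\le w. $$
\label{definition_poset}
\end{definition}

This is Hetyei's form of the definition. In~\cite{ER} the order is generated
by the covers $[x,y]\prec[x,w]$ and $[x,y]\prec[y,w]$ for $y\prec w$. The
two orders agree: move the right endpoint from $y$ to $w$ along a saturated
chain, passing through $z$ if $y\le z$, and use the second type of cover
only on leaving $z$. The minimum of $T(P)$ is $[\hm,\hz]$, the element
$[x,y]$ has rank $\rho(y)$, and $T(P)$ has rank $\rho(P)+1$.

We next recall the operators of~\cite{ER}. For a monomial $u$, a sum
$\sum_u$ involving $u_{(1)},\ldots,u_{(k)}$ runs over all ways to delete
$k-1$ letters of $u$, leaving these $k$ possibly empty pieces. Let $\kappa$
be the algebra map with $\kappa(\av)=\ev$ and $\kappa(\bv)=0$, and let
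$H^{*}$ be the linear map that removes the last letter of a monomial and
sends $1$ to $0$. Define linear maps on $\zab$ by
\begin{eqnarray*}
 \nu(u) &=& 2\,\kappa(u)+\sum_u\kappa(u_{(1)})\cdot\ev\cdot\kappa(u_{(2)}),\\
 T(u)   &=& \sum_{k\ge1}\sum_u \nu(u_{(1)})\cdot\bv\cdots
            \nu(u_{(k-1)})\cdot\bv\cdot\kappa(u_{(k)}),\\
 U(u)   &=& H^{*}(T(u\cdot\av)).
\end{eqnarray*}

Finally, the linear map $\omega$ turns each factor $\av\bv$ of a monomial
into $2\dv$ and each other letter into $\cv$. Let $u\mapsto u^{*}$ reverse
every monomial and put $\omega^{*}(u)=\omega(u^{*})^{*}$. As reversal fixes
$\cv$ and $\dv$, the map $\omega^{*}$ obeys the same rule as $\omega$ with
$\bv\av$ in place of $\av\bv$. The right-hand side of~(\ref{equation_main})
is $\omega^{*}(v\cdot\av)$.

\section{The Tchebyshev transforms as matrix products}
\label{section_matrices}

Let $\Phi$ be the ring homomorphism from $\zab$ to the $2\times2$ matrices
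over $\zab$ with
$$ \Phi(\av)=\mat{\av}{\av}{\bv}{\av},\qquad
   \Phi(\bv)=\mat{\bv}{\av}{\bv}{\bv}. $$

\begin{lemma}
Every $\ab$-polynomial $u$ satisfies
$$ T(u)=\row{1}{1}\Phi(u)\col{1}{0} \qquad\mbox{and}\qquad
   U(u)=\row{1}{1}\Phi(u)\col{1}{1}. $$
\label{lemma_Phi}
\end{lemma}
\begin{proof}
For both letters $x=\av,\bv$ we have
$$ \Phi(x)=K(x)+\col{1}{1}\bv\row{1}{1},
   \qquad\mbox{where}\qquad K(x)=\mat{\kappa(x)}{\ev}{0}{\kappa(x)}. $$
Extend $K$ multiplicatively to monomials $w$. Then $K(w)$ is upper
triangular, with $\kappa(w)$ twice on the diagonal and
$\sum_w\kappa(w_{(1)})\cdot\ev\cdot\kappa(w_{(2)})$ in the corner. Hence all
of its entries add up to $\nu(w)$, and those in its first column add up to
$\kappa(w)$.

Now multiply out $\Phi(u)$ for a monomial $u$. Choosing the second summand
at $k-1$ of the letters gives the term
$$ \row{1}{1}K(u_{(1)})\col{1}{1}\bv\row{1}{1}K(u_{(2)})\col{1}{1}
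   \bv\cdots\bv\row{1}{1}K(u_{(k)})\col{1}{0}. $$
This is the corresponding term in the definition of $T(u)$, which proves the
first identity. In particular,
$$ T(u\cdot\av)=\row{1}{1}\Phi(u)\col{\av}{\bv}. $$
Removing the last letter gives the second identity.
\end{proof}

As a remark, the first identity is equivalent, after a change of basis, to
the recursion in~\cite[Proposition~7.1]{ER}. The auxiliary operator $\sigma$
used there is the lower left entry of~$\Phi$.

\section{Comparison with the $\omega$ map}
\label{section_omega}

Let $\Omega$ be the ring homomorphism with
$$ \Omega(\av)=\mat{\av}{\av}{\bv}{\bv}=\col{\av}{\bv}\row{1}{1},\qquad
   \Omega(\bv)=\mat{\bv}{\av}{\bv}{\av}=\col{1}{1}\row{\bv}{\av}. $$
Up to conventions, the entries are the sign rules of Stembridge's enriched
$P$-partitions~\cite{Stembridge}; a similar rule appears in~\cite{DMS}. What
we use is that each matrix is a column times a row.

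\begin{lemma}
Every $\ab$-polynomial $u$ satisfies
$$ 2\,\omega^{*}(u)=\row{1}{1}\Omega(u)\col{1}{1}. $$
\label{lemma_Omega}
\end{lemma}
\begin{proof}
Let $u$ be a monomial. The outer vectors are the row of $\Omega(\av)$ and the
column of $\Omega(\bv)$. Multiply each row with the column following it.
This leaves one factor for each pair of adjacent letters in
$\av\cdot u\cdot\bv$, according to the rule
$$ \av\av\mapsto\cv,\qquad \av\bv\mapsto2,\qquad
   \bv\bv\mapsto\cv,\qquad \bv\av\mapsto\dv. $$
Write $\av\cdot u\cdot\bv=\av^{p_0}\bv^{q_0}\cdots\av^{p_r}\bv^{q_r}$ with
positive exponents. The product of the factors is
$$ 2\cdot\cv^{p_0+q_0-2}\cdot2\dv\cdot\cv^{p_1+q_1-2}\cdots
   2\dv\cdot\cv^{p_r+q_r-2}. $$
After the initial $2$ there is a $2\dv$ for each $\bv\av$ in $u$ and a $\cv$
for each other letter of $u$, as required.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~6.2]{ER}}]
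Every $\cd$-polynomial $v$ satisfies
$$ T(v\cdot\av)=\omega(\av\cdot v^{*})^{*}. $$
Moreover, $U(v)=2\,\omega(v)$.
\label{theorem_main}
\end{theorem}
\begin{proof}
Adding and subtracting the matrices of $\av$ and $\bv$
gives~(\ref{equation_compare}). Thus $\Phi$ and $\Omega$ agree on $\cv$ and
on $\ev^{2}$, hence on $\dv=(\cv^{2}-\ev^{2})/2$, and hence on $v$. By
Lemmas~\ref{lemma_Phi} and~\ref{lemma_Omega},
$$ T(v\cdot\av)=\row{1}{1}\Omega(v)\col{\av}{\bv}
   =\frac12\row{1}{1}\Omega(v\cdot\av)\col{1}{1}
   =\omega^{*}(v\cdot\av). $$
In the same way $U(v)=2\,\omega^{*}(v)$. Finally
$\omega^{*}(v)=\omega(v)$, since $\omega^{*}$ is $\omega$ preceded by the
exchange of $\av$ and $\bv$, and this exchange fixes $v$.
\end{proof}

\section{Quasisymmetric functions with doubled variables}
\label{section_doubling}

The Hopf algebra $\QSym$ has a basis consisting of the constant $1$ and the
series
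$$ M_{(p_1,\ldots,p_k)}=\sum_{i_1<\cdots<i_k}t_{i_1}^{p_1}\cdots t_{i_k}^{p_k},
   \qquad p_1,\ldots,p_k\ge1. $$
Its coproduct evaluates a function on the concatenation of two lists of
variables, and its counit is the constant term. We write $f(t_1,\ldots,t_m)$
when all later variables are set to zero.

Read the letter $\av$ as the relation $\le$ and the letter $\bv$ as the
relation $<$. A sequence $(i_0,\ldots,i_n)$ is {\em compatible} with the
monomial $u=u_1\cdots u_n$ if $i_{j-1}$ stands in the relation $u_j$ to
$i_j$ for all $j$. Define linear maps $\gamma$ and $\beta$ by the following
sums over compatible sequences of positive integers, where $m\ge0$ and
$s=t_{m+1}$:
$$ \gamma(u)=\sum t_{i_0}\cdots t_{i_n},\qquad
   \beta(u)(t_1,\ldots,t_m,s)=\sum_{i_n=m+1} t_{i_0}\cdots t_{i_{n-1}}. $$
Thus $\gamma(u)$ is Gessel's fundamental quasisymmetric
function~\cite{Gessel}, and $\beta$ is the type $B$ encoding
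of~\cite[Section~13]{ER} in the dual form used in~\cite{ER_major}.

By linearity $\ev$ is read as the relation $=$. Hence $\gamma$ sends
$\ev^{p_1-1}\bv\cdots\bv\,\ev^{p_k-1}$ to $M_{(p_1,\ldots,p_k)}$, and it
identifies $\zab$ with the quasisymmetric functions without constant term.
We transfer $U$ to $\QSym$ through this identification, letting it fix the
constants. Note also that $s\cdot\beta(u)$ consists of the terms of
$\gamma(u)$ whose last variable is $t_{m+1}$. So the polynomials $\beta(u)$,
taken for all $m$, determine $u$.

\begin{proposition}
Every $\ab$-polynomial $u$ satisfies
\begin{eqnarray}
 \gamma(U(u))(t_1,\ldots,t_m) &=& \gamma(u)(t_1,t_1,\ldots,t_m,t_m),
 \label{equation_double_U}\\
 \beta(T(u))(t_1,\ldots,t_m,s) &=& \beta(u)(t_1,t_1,\ldots,t_m,t_m,s).
 \label{equation_double_T}
\end{eqnarray}
\label{proposition_doubling}
\end{proposition}
\begin{proof}
Index the two copies of $t_i$ by $(i,1)$ and $(i,2)$, and order these pairs
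lexicographically. Let $x$ be one of the relations $\av$ and $\bv$. Imposing
$x$ between $(i,p)$ and $(j,q)$ amounts to imposing between $i$ and $j$ the
relation $\av$ if $p<q$, the relation $\bv$ if $p>q$, and $x$ itself if
$p=q$. This is the entry $\Phi(x)_{p,q}$. Hence
$((i_0,p_0),\ldots,(i_n,p_n))$ is compatible with $u=u_1\cdots u_n$ if and
only if $(i_0,\ldots,i_n)$ is compatible with the monomial
$$ \Phi(u_1)_{p_0,p_1}\cdot\Phi(u_2)_{p_1,p_2}\cdots\Phi(u_n)_{p_{n-1},p_n}. $$
By Lemma~\ref{lemma_Phi} these monomials, taken over all $p_0,\ldots,p_n$,
add up to $U(u)$. This gives~(\ref{equation_double_U}).
In~(\ref{equation_double_T}) the sequence must end at $(m+1,1)$, and the
monomials with $p_n=1$ add up to $T(u)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~11.1]{ER}}]
The operator $U$ is an endomorphism of the Hopf algebra $\QSym$.
\label{theorem_Hopf}
\end{theorem}
\begin{proof}
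By~(\ref{equation_double_U}), $U$ is the substitution
$f\mapsto f(t_1,t_1,t_2,t_2,\ldots)$. It therefore preserves products, the
unit and constant terms. It preserves the coproduct because doubling a
concatenation of two lists gives the concatenation of their doubles. A
bialgebra map between Hopf algebras always commutes with the antipode.
\end{proof}

Substitutions of this kind belong to the transformations of alphabets of
Krob, Leclerc and Thibon~\cite{KLT}. Hersh and Hsiao~\cite{HH} identified $U$
with the endomorphism of $\QSym$ attached to riffle shuffles,
and~(\ref{equation_double_U}) is a form of that result. Stembridge's peak
map is given by $\vartheta(\gamma(u))=\gamma(2\,\omega(u))$;
see~\cite[Proposition~3.5]{Stembridge} and~\cite{BHW}. So the last assertion
of Theorem~\ref{theorem_main} says that $U$ and $\vartheta$ agree on
$\cd$-polynomials.

\section{Enumerating multichains in the Tchebyshev transform}
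\label{section_multichains}

Put $F(P)=\gamma(\Psi(P))$ and $F_{B^*}(P)=\beta(\Psi(P))$. A multichain is
specified by its underlying chain and the positions of its strict steps.
Hence $F(P)$ is Ehrenborg's multichain enumerator~\cite{Ehrenborg}, and
$F_{B^*}(P)$ counts the multichains whose last step is strict:
\begin{eqnarray*}
 F(P)(t_1,\ldots,t_m) &=&
   \sum_{\hz=x_0\le\cdots\le x_m=\ho}
   t_1^{\rho(x_0,x_1)}\cdots t_m^{\rho(x_{m-1},x_m)},\\
 F_{B^*}(P)(t_1,\ldots,t_m,s) &=&
   \sum_{\hz=x_0\le\cdots\le x_m<\ho}
   t_1^{\rho(x_0,x_1)}\cdots t_m^{\rho(x_{m-1},x_m)}\cdot s^{\rho(x_m,\ho)-1}.
\end{eqnarray*}
The next proof turns the count in~\cite[Corollary~4.5]{ER} into a bijection.

\begin{proposition}
Every graded poset $P$ satisfies
$$ F_{B^*}(T(P))(t_1,\ldots,t_m,s)=F(P)(t_1,t_1,\ldots,t_m,t_m,s). $$
\label{proposition_bijection}
\end{proposition}
\begin{proof}
Fix $[x,y]$ in $T(P)$ and $w\ge y$ in $P$. By
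Definition~\ref{definition_poset}, the pairs weakly above $[x,y]$ with right
endpoint $w$ are the pairs $[z,w]$ with $y\le z<w$, and one more, namely
$[x,w]$. Record the former by $z$ and the latter by $z=w$. They are then
indexed by the elements $z$ with $y\le z\le w$.

Doing this at each step matches the multichains
$$ [\hm,\hz]\le[x_1,y_1]\le\cdots\le[x_m,y_m]<\ho $$
of $T(P)$ bijectively with the multichains
$$ \hz=y_0\le z_1\le y_1\le\cdots\le z_m\le y_m\le\ho $$
of $P$. On both sides of the identity the exponent of $t_i$ is
$\rho(y_{i-1},y_i)$ and the exponent of $s$ is $\rho(P)-\rho(y_m)$.
\end{proof}

\begin{theorem}[{\cite[Theorems~5.3 and~6.3]{ER}}]
Every graded poset $P$ satisfies $\Psi(T(P))=T(\Psi(P)\cdot\av)$. If $P$ is
Eulerian then
$$ \Psi(T(P))=\omega(\av\cdot\Psi(P)^{*})^{*}. $$
In this case $\Psi(T(P))$ is an integer polynomial in $\cv$ and $2\dv$, and
its coefficients are nonnegative whenever those of the $\cd$-index of $P$
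are.
\end{theorem}
\begin{proof}
In the variables $t_1,\ldots,t_m,s$ we have $\beta(u\cdot\av)=\gamma(u)$,
since the final $\av$ only requires the indices to be at most $m+1$. Thus
by~(\ref{equation_double_T}) and Proposition~\ref{proposition_bijection},
the map $\beta$ sends both $T(\Psi(P)\cdot\av)$ and $\Psi(T(P))$ to
$F(P)(t_1,t_1,\ldots,t_m,t_m,s)$. Hence they are equal. The Eulerian case
follows from Theorem~\ref{theorem_main}, because $\omega$ takes each
$\ab$-monomial to a monomial in $\cv$ and $2\dv$.
\end{proof}

The {\em dual diamond product} $P\diamond^{*}Q$ is obtained by adjoining a
maximum to $(P-\{\ho\})\times(Q-\{\ho\})$.

\begin{theorem}[{\cite[Theorem~9.1]{ER}}]
Any two graded posets $P$ and $Q$ satisfy
$$ \Psi(T(P\times Q))=\Psi(T(P)\diamond^{*}T(Q)). $$
\label{theorem_product}
\end{theorem}
\begin{proof}
A multichain in a Cartesian product is a pair of multichains, and ranks add.
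So $F(P\times Q)=F(P)\cdot F(Q)$. Likewise
$F_{B^*}(P\diamond^{*}Q)=F_{B^*}(P)\cdot F_{B^*}(Q)$, where the exponents of
$s$ add because $P\diamond^{*}Q$ has rank $\rho(P)+\rho(Q)-1$.
Proposition~\ref{proposition_bijection} now gives
\[ F_{B^*}(T(P\times Q))=F_{B^*}(T(P))\cdot F_{B^*}(T(Q))
   =F_{B^*}(T(P)\diamond^{*}T(Q)). \qedhere \]
\end{proof}

\section{The spectrum of the transform of the second kind}
\label{section_spectrum}

In this section the coefficients lie in a field of characteristic zero. Let
$L(u)=\ev\cdot u$, and let $\Pyr$ be the pyramid operator, defined by
$\gamma(\Pyr(u))=M_{(1)}\cdot\gamma(u)$. For the next lemma~\cite{ER} refers
to Billera, Hsiao and van Willigenburg~\cite[Proposition~3.4]{BHW}. We
include a proof.

\begin{lemma}
The images of $\Pyr$ and $L$ meet only in $0$.
\label{lemma_images}
\end{lemma}
\begin{proof}
For $f\in\QSym$ write
$f(t_0,t_1,t_2,\ldots)=f+t_0\cdot D(f)+t_0^{2}\cdot(\cdots)$. Then $D$ is a
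derivation. It sends $M_{(p_1,\ldots,p_k)}$ to $M_{(p_2,\ldots,p_k)}$ if
$p_1=1$ and to $0$ otherwise, with $D(M_{(1)})=1$. As $L$ increases $p_1$ by
one, $D$ annihilates the image of $\gamma\circ L$. Given $f\ne0$, there is a
largest $j\ge0$ with $D^{j}(f)\ne0$, since $D$ lowers degrees. By the Leibniz
rule,
$$ D^{j+1}(M_{(1)}\cdot f)=(j+1)\cdot D^{j}(f)\ne0. $$
Hence $M_{(1)}\cdot f$ is not in the image of $\gamma\circ L$.
\end{proof}

\begin{theorem}[{\cite[Theorem~10.10]{ER}}]
Applying the $2^{n}$ words of length $n$ in $\Pyr$ and $L$ to the
$\ab$-polynomial $1$ gives a basis of the homogeneous $\ab$-polynomials of
degree $n$ consisting of eigenvectors of $U$. The eigenvalue $2^{i+1}$ has
multiplicity $\binom{n}{i}$, for $0\le i\le n$.
\end{theorem}
\begin{proof}
Both operators are injective, so Lemma~\ref{lemma_images} and induction on
$n$ show that the $2^{n}$ polynomials are independent. Hence they form a
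basis. Lemma~\ref{lemma_Phi} gives $U(1)=2$ in $\zab$. It also gives
$U\circ L=L\circ U$, since $\Phi(\ev)$ is $\ev$ times the identity matrix.
Doubling the variables doubles $M_{(1)}$, so
$U\circ\Pyr=2\cdot\Pyr\circ U$. Thus a word containing $\Pyr$ exactly $i$
times yields the eigenvalue $2^{i+1}$.
\end{proof}

The hypothesis on the field, tacit in~\cite{ER}, is needed. In
characteristic $p$ we have $M_{(1)}^{p}=M_{(p)}$, that is,
$\Pyr^{p-1}(1)=L^{p-1}(1)$.

\section{Concluding remarks}

The proof of~(\ref{equation_double_U}) also applies when each variable is
repeated $r$ times. The letter $x$ is then sent to the $r\times r$ matrix
with $x$ on the diagonal, $\av$ above it and $\bv$ below it. Which of the
general chain maps of~\cite[Section~12]{ER}, not treated here, are given by
matrices of finite size?

Nor have we treated the statement on $EL$-shellability
in~\cite[Theorem~8.1]{ER}, which concerns the poset $T(P)$ rather than its
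flag vector. The labeling given for it in the December 2004 version needs
repair. For the Boolean algebra $B_2$, the interval of $T(B_2)$ from
$[\hm,\hz]$ to $[\hz,\ho]$ has two maximal chains. Each receives a small
label followed by a big label, so both are rising. That labeling also enters
the first proof of Theorem~\ref{theorem_product} in~\cite{ER}. None of the
proofs above uses a labeling.

\end{document}
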